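\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\e{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\bs{\bar\sigma}
\def\cO{\mathcal{O}}
\def\tO{\widetilde{\mathcal{O}}}
\def\cB{\mathcal{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Counting Ducks:\\ The Law of Noisy Mixed-Mode Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting law of the mixed-mode patterns of a fast--slow stochastic differential equation with a folded node of small eigenvalue ratio $\mu$ and a global return to the inner sectors of rotation. The number of small oscillations between two large ones is the first-passage time of a Gaussian random walk across a parabola, and an affine recursion links successive passages. This gives a formula for the probability of every finite sequence of patterns $L^s$, and identifies $\sigma_c=\eps^{3/4}\mu\sqrt{\log(1/\mu)}$ as the noise intensity at which the patterns become random. For $\sigma_c\ll\sigma\ll\eps^{3/4}$ the law contains no parameter of the model: patterns are independent, and $L^s$ has probability $2^{-L}4^{-s}\binom{2s}{s}/(s+1)$. We also find a regime in which the lengths of long runs of small oscillations concentrate on a Cantor set.
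\end{abstract}

\section{Introduction}

This paper concerns the statistics of oscillation patterns in stochastic differential equations (SDEs) with one fast and two slow variables. Here we describe the problem and the results informally. Precise statements begin in Section~\ref{sec:setup}.

A mixed-mode oscillation (MMO) is a time series in which large-amplitude oscillations (LAOs) alternate with small-amplitude oscillations (SAOs). A block of $L$ LAOs followed by $s$ SAOs is written $L^s$, and chemical and neuronal experiments are commonly reported in terms of these patterns~\cite{DGK}. The standard explanation combines a folded node, whose canards divide the attracting slow manifold into sectors with different numbers of SAOs~\cite{Benoit,SW01}, with a global return that produces the LAOs~\cite{BKW}. Since measured patterns are noisy, two questions arise.

\begin{itemize}
\item[(Q1)] What is the probability of a given pattern, or of a given sequence of patterns?
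\item[(Q2)] At which noise intensity is the deterministic pattern lost, and what replaces it?
\end{itemize}

The rigorous study of noisy folded nodes was begun by Berglund, Gentz and Kuehn~\cite{BGK12}. They confined sample paths to tubes around canards, determined when SAOs are hidden by fluctuations, and proved that noise causes early jumps from the weak canard. They closed by proposing (Q1). In~\cite{BGK15} they included the global return, bounded the fluctuations of the random Poincar\'e map, and suggested Markov chains on the sectors as a route to a finer description. These results are concentration estimates and do not yield the probabilities of patterns.

For the planar FitzHugh--Nagumo equation, Muratov and Vanden-Eijnden~\cite{MV} identified several regimes of noise-induced MMOs by asymptotic methods. Berglund and Landon~\cite{BL} proved that the number of SAOs has a geometric tail, and derived a Gaussian approximation for the probability of an immediate spike. Related work treats exits from periodic orbits~\cite{HM}, piecewise-linear models~\cite{SK} and a population model~\cite{SaK}. To our knowledge, no limit law for the sequence of patterns was known for a folded node with a global return.

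We answer (Q1) and (Q2) when the eigenvalue ratio $\mu$ is small, as in~\cite{BGK12}, and the return is close to the strong canard. This is where the sectors with a bounded number of SAOs lie. Write $\eps$ for the time-scale ratio and $\sigma$ for the noise intensity. We allow any $\eps=\cO(\mu^2)$, which includes the singular Hopf scaling $\mu\asymp\sqrt\eps$, and any $\sigma\ll\eps^{3/4}$. The noise may be multiplicative and degenerate.

\begin{itemize}
\item[(R1)] The sequence of patterns converges in law to an explicit chain. The model enters through three numbers only. The chain is deterministic for $\sigma\ll\sigma_c=\eps^{3/4}\mu\sqrt{\log(1/\mu)}$ and random for $\sigma\gtrsim\sigma_c$ (Theorem~\ref{thm:law}).
\item[(R2)] If $\sigma\asymp\sigma_c$ and the return contracts, every pattern has a positive limiting frequency in long records. In general the numbers of SAOs do not form a Markov chain of any finite order (Theorem~\ref{thm:freq}).
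\item[(R3)] For $\sigma\gg\sigma_c$, every deterministic pattern of the inner sectors is replaced by the same law, given by the Catalan numbers (Corollary~\ref{cor:catalan}). If the return lies somewhat deeper in the funnel, short runs of SAOs alternate at random with long ones, whose rescaled lengths can fill a Cantor set (Theorem~\ref{thm:long}).
\end{itemize}

We follow the classical first integral of the canard problem~\cite{BE} from one oscillation to the next. Without noise this was done by Krupa, Popovi\'c and Kopell~\cite{KPK}, who found the width of the sectors and a one-dimensional return map for a three-time-scale model. The first integral also appears in~\cite{MV,BL,BGK15}, and the Gaussian integral in Appendix~\ref{app:local} is the one behind the approximation in~\cite{BL}. Our recursion is analogous to a separatrix map~\cite{PT}, and to the description of noisy homoclinic cycles in~\cite{SH}. The main work is to control entire oscillations, small and large, with errors smaller than one step of the recursion.

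Section~\ref{sec:setup} introduces the class of systems and Section~\ref{sec:results} states the results. Section~\ref{sec:one} describes a single oscillation and deduces (R1). Section~\ref{sec:final} discusses what remains open. The remaining proofs are in Appendices~\ref{app:local}--\ref{app:long}.

\section{Folded Nodes with a Global Return}
\label{sec:setup}

\subsection{The System}

Consider the It\^o SDE
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd x&=\frac1\eps\bigl(y-\varphi(x)\bigr)\dd t+\frac{\sigma}{\sqrt\eps}F(x,y,z)\dd W_t\;,\\
\dd y&=g_1(x,y,z)\dd t+\sigma G_1(x,y,z)\dd W_t\;,\\
\dd z&=g_2(x,y,z)\dd t+\sigma G_2(x,y,z)\dd W_t\;,
\end{aligned}
\end{equation}
where $W$ is a standard Brownian motion of any finite dimension, $F,G_1,G_2$ are row vectors, and all coefficients are smooth. Only a bounded region will matter, so we may assume that solutions do not explode.

All limits are taken along a sequence of such systems. The functions $\varphi,F,G_1,G_2$ are fixed, and $F(0),G_1(0)$ are not both zero. The drift $g=(g_1,g_2)$ may vary, and converges with all derivatives, on compact sets, to a limit $g^0$.

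\begin{itemize}
\item[(A1)] \emph{S-shaped critical manifold.} We have $\varphi(x)=x^2+\cO(x^3)$ near $0$ and $\varphi(\pm\infty)=\pm\infty$. The only other critical point of $\varphi$ is a non-degenerate maximum $x_-<0$.
\end{itemize}
Put $y_-=\varphi(x_-)$. The attracting sheets are the graphs $x=X_-(y)\le x_-$ and $x=X_+(y)\ge0$. On them the slow flow obeys
\begin{equation}\label{eq:slow}
\frac{\dd z}{\dd y}=\psi(X_\pm(y),y,z)\;,\qquad \psi=g_2/g_1\;.
\end{equation}
\begin{itemize}
\item[(A2)] \emph{Folded node.} With $\mu>0$,
\[
g_1=-(1+\mu)x-z+\cO(x^2+\abs y+z^2)\;,\qquad g_2=\tfrac\mu2+\cO(x^2+\abs y+\abs z)\;.
\]
\item[(A3)] \emph{Singular cycle.} For $g=g^0$, equation~\eqref{eq:slow} has solutions $z_\pm(y)=\cO(y)$ on $[0,y_-]$ with $z_-(y_-)=z_+(y_-)$. Denote the corresponding curves on the two sheets by $\Gamma_\pm$. We have $g_1^0>0$ on $\Gamma_-$ and $g_1^0<0$ on $\Gamma_+\setminus\{0\}$.
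\item[(A4)] \emph{Parameters.} We have $\mu\to0$, $\sqrt\eps=\cO(\mu)$ and $\bs:=\sigma\eps^{-3/4}\to0$.
\end{itemize}
Assumption (A2) is the usual normalization of a folded node with eigenvalue ratio $\mu$. A term $ax$ in $g_2$ is removed by using $z+ay/(1+\mu)$ in place of $z$. This affects neither (A3) nor the multipliers
\begin{equation}
\theta_-=\exp\int_0^{y_-}\partial_z\psi^0\big|_{\Gamma_-}\dd y\;,\qquad
\theta_+=\exp\Bigl(-\int_0^{y_-}\partial_z\psi^0\big|_{\Gamma_+}\dd y\Bigr)\;,
\end{equation}
where $\psi^0=g_2^0/g_1^0$. The second integrand is $\cO(y^{-1/2})$.

\subsection{Distance to the Strong Canard}

The desingularized slow flow $(\dot x,\dot z)=(g_1,\varphi'(x)g_2)$ has eigenvalues $-1$ and $-\mu$ at the origin. The part of its strong stable manifold in $x>0$ is the \emph{singular strong canard}. We write it as $z=c(y)$. It converges to $\Gamma_+$ and extends slightly beyond $y=y_-$. Define
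\begin{equation}\label{eq:P}
w=\mu\sqrt{2\log(1/\mu)}\;,\qquad
P=(x_-,y_P,z_P)=\Bigl(x_-,\ \frac\eps2\log\frac1{\eps\mu},\ \frac{\sqrt\eps\,w}{2}\Bigr)\;.
\end{equation}
Orbits that jump from the folded node near the strong canard pass close to $P$. The deterministic orbit of $P$ follows $\Gamma_-$ and jumps back (Lemma~\ref{lem:fold}). Let $(0,y_Q,z_Q)$ be its first point on $\{x=0\}$, and put
\begin{equation}
\delta=z_Q-c(y_Q)\;.
\end{equation}
This is a version for $\eps>0$ of the distance to the strong canard used in~\cite{BKW}. It does not depend on the noise, and negative values point into the funnel. We shall see that at this height the inner sectors have width of order $\eps^{(1-\mu)/2}w$.

\subsection{An Example}

The model simulated in~\cite[Section~7.2]{BGK12} has additive noise and
\[
\varphi=x^2+x^3\;,\qquad g_1=-(1+\mu)x-z\;,\qquad g_2=\tfrac\mu2+ax+bx^2\;.
\]
For $\mu=0$ and small $(a,b)$ we have $\psi=-a-bx+\cO(a^2+b^2)$ along $\Gamma_\pm$. Hence
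\[
z_-(y_-)-z_+(y_-)=b\int_0^{y_-}(X_+-X_-)\dd y+\cO(a^2+b^2)\;,
\]
and by the implicit-function theorem (A3) holds on a curve $b=b(a)=\cO(a^2)$. On this curve
\[
\log(\theta_-\theta_+)=-a\int_0^{y_-}\Bigl(\frac1{X_+}+\frac1{\abs{X_-}}\Bigr)\dd y+\cO(a^2)\;,
\]
so $\theta_-\theta_+<1$ for small $a>0$. The distance $\delta$ is continuous in $b$, and its limit changes sign at $b(a)$. Any prescribed sequence $\delta\to0$ is therefore realized by suitable $b\to b(a)$. All the regimes below occur in this model.

\section{Stochastic Mixed-Mode Patterns}
\label{sec:results}

\subsection{Scales and Counting}

We combine the deterministic scale $w$ and the noise into a single scale
\begin{equation}
\rho=w+D\bs\;,\qquad D^2=\frac{\abs{F(0)}^2+2\abs{G_1(0)}^2}{4\sqrt\pi}\;.
\end{equation}
\begin{itemize}
\item[(A5)] \emph{Return near the strong canard.} The following limits exist and are finite:
\begin{equation}\label{eq:limits}
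\nu=\lim\frac{D\bs}{\rho}\;,\qquad
\theta=\theta_-\theta_+\lim\eps^{\mu/2}\;,\qquad
\Delta=\lim\frac{\theta_+\,\delta}{\eps^{(1-\mu)/2}\rho}\;.
\end{equation}
\end{itemize}
Up to passing to a subsequence, this says only that $\delta=\cO(\eps^{(1-\mu)/2}\rho)$. We put $\kappa=1-\nu=\lim w/\rho$. Assumptions (A1)--(A5) are in force from now on.

The process starts during an LAO, at the point
\begin{equation}\label{eq:init}
\bigl(0,\ y_-,\ c(y_-)+\theta_+^{-1}\eps^{(1-\mu)/2}\rho\,(\zeta_1+o(1))\bigr)\;,\qquad \zeta_1\in\R\;.
\end{equation}
Oscillations are counted from the time series of $x$ alone. Let $T_1$ be the first time at which $x=\sqrt\eps$. Let $T_{j+1}$ be the first time after $T_j$ at which $x$ is back at $\sqrt\eps$, having visited $-\sqrt\eps$. The oscillation $[T_j,T_{j+1}]$ is \emph{large} if $x$ reaches $x_-$ during it, and \emph{small} otherwise.

Let $s_n$ be the number of SAOs immediately preceding the $n$-th LAO, with $s_n=\infty$ if there is no such LAO. We call these SAOs, together with that LAO, the $n$-th \emph{run}. Cut the sequence $(s_n)$ after each non-zero entry. A piece consisting of $L-1$ zeros followed by $s\ge1$ is then the pattern $L^s$.

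\subsection{The Law of the Patterns}

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, with partial sums $S_k$. For $\zeta\in\R$ put
\begin{equation}\label{eq:walk}
h_k=\nu S_k-k\zeta-\kappa\frac{k(k-1)}2\;,\qquad
N(\zeta)=\inf\{k\ge0:h_{k+1}\le0\}\;,
\end{equation}
and $p_\zeta(s)=\P\{N(\zeta)=s\}$. This is a Gaussian orthant probability. For instance $p_\zeta(0)=\Phi(\zeta/\nu)$ if $\nu>0$, where $\Phi$ is the standard normal distribution function.

\begin{thm}[Law of the patterns]\label{thm:law}
Let $k_1,\dots,k_n\in\N_0$, and define recursively
\begin{equation}\label{eq:rec}
\zeta_{j+1}=\theta(\zeta_j+\kappa k_j)+\Delta\;.
\end{equation}
If $\nu=0$, assume that $-2\zeta_j\notin\N_0$ for $j\le n$. Then
\begin{equation}\label{eq:law}
\P\{s_1=k_1,\dots,s_n=k_n\}\longrightarrow\prod_{j=1}^n p_{\zeta_j}(k_j)\;.
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:one}. We call $\zeta_j$ the \emph{phase} of the $j$-th run.

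If $\bs\ll w$, then $\nu=0$ and $N(\zeta)=\max\{0,\lceil-2\zeta\rceil\}$. The pattern is then the deterministic one, and the canards bounding the sectors are at $\zeta=0,-\frac12,-1,\dots$ If $\nu>0$, every word has positive probability. The threshold asked for in (Q2) is therefore $\bs\asymp w$, that is, $\sigma\asymp\sigma_c$.

\subsection{Frequencies in Long Records}

For $\nu<1$ the variable $N(\zeta)$ is finite. The right-hand side of~\eqref{eq:law} then defines a law $\mathbf P_{\zeta_1}$ on sequences, and the phases form a Markov chain.

\begin{thm}[Pattern frequencies]\label{thm:freq}
Let $0<\nu<1$ and $\abs\theta<1$. The chain of phases has a unique invariant law $\pi$. Put $\mathbf P_\pi=\int\mathbf P_\zeta\,\pi(\mathrm d\zeta)$. There is $\gamma>0$ such that, for every word $\mathbf k\in\N_0^m$ and any $n\to\infty$ with $n\le\mu^{-\gamma}$, the solution of~\eqref{eq:sde} satisfies
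\[
\frac1n\,\#\bigl\{0\le j<n:(s_{j+1},\dots,s_{j+m})=\mathbf k\bigr\}\longrightarrow\mathbf P_\pi(\mathbf k)>0
\]
in probability. If $\theta=0$, then $\mathbf P_\pi$ is the product of copies of $p_\Delta$. If $\theta\neq0$, it is not Markov of any finite order.
\end{thm}

The proof is given in Appendix~\ref{app:freq}. In particular, the proportion of $L^s$ among all patterns tends to
\[
\mathbf P_\pi\{s_2=\dots=s_L=0,\ s_{L+1}=s\mid s_1>0\}\;.
\]
By~\eqref{eq:limits}, the memory disappears exactly when $\mu\abs{\log\eps}\to\infty$.

\subsection{Noise-Dominated Patterns}

If $\bs\gg w$, then $\nu=1$ and~\eqref{eq:walk} is a random walk with drift $-\zeta$. Sparre Andersen's theorem \cite[Section~XII.7]{Feller} gives
\begin{equation}\label{eq:SA}
\begin{aligned}
\sum_{k\ge0}t^k\,\P\{N(\zeta)\ge k\}&=\exp\sum_{n\ge1}\frac{t^n}{n}\Phi(-\zeta\sqrt n)\;,\qquad\abs t<1\;,\\
q(\zeta):=\P\{N(\zeta)=\infty\}&=\exp\Bigl(-\sum_{n\ge1}\frac1n\Phi(\zeta\sqrt n)\Bigr)\;.
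\end{aligned}
\end{equation}
Note that $q(\zeta)>0$ if and only if $\zeta<0$.

\begin{cor}[Catalan law]\label{cor:catalan}
Suppose that the deterministic return is within a bounded number of sector widths of the strong canard, that is, $\delta=\cO(\eps^{(1-\mu)/2}w)$. Let $\zeta_1=0$ and
\[
\eps^{3/4}\mu\sqrt{\log(1/\mu)}\ll\sigma\ll\eps^{3/4}\;.
\]
Then successive patterns are asymptotically independent, and each has the limiting law
\begin{equation}\label{eq:catalan}
\P(L^s)=\frac{1}{2^{L}\,4^{s}\,(s+1)}\binom{2s}{s}\;,\qquad L,s\ge1\;.
\end{equation}
\end{cor}

\begin{proof}
Here $\kappa=\Delta=0$, so all phases vanish, whatever $\theta$ is. The first series in~\eqref{eq:SA} equals $(1-t)^{-1/2}$. Hence $p_0(s)=\binom{2s}{s}4^{-s}/(2s+2)$, and these numbers sum to $1$. The probability of $L^s$ is $p_0(0)^{L-1}p_0(s)$.
\end{proof}

The patterns $1^1$, $1^2$, $2^1$ and $1^3$ thus have probabilities $\frac18$, $\frac1{16}$, $\frac1{16}$ and $\frac5{128}$, in every model of our class.

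If $\nu=1$ and the phase is negative, the walk may stay positive forever. In the SDE this corresponds to a long but finite run, which we describe next. Put
\[
n_*=\frac{\rho}{\mu\sqrt{2\log(\mu/\rho^2)}}\;.
\]

\begin{thm}[Long runs]\label{thm:long}
Let $\nu=1$ and $\bs^2\le\mu^{1+\eta}$ for some $\eta>0$. Then $n_*\to\infty$. The sequence $(s_n,s_n/n_*)$, with $s_n$ regarded as an element of the compact space $\N_0\cup\{\infty\}$, converges in finite-dimensional distributions to $(N_n,\,2\abs{\zeta_n}1_{\{N_n=\infty\}})$. Here $N_n$ has conditional law $p_{\zeta_n}$ given the past, and
\[
\zeta_{n+1}=\begin{cases}\Delta+\theta\zeta_n&\text{if }N_n<\infty\;,\\ \Delta-\theta\zeta_n&\text{if }N_n=\infty\;.\end{cases}
\]
If $\Delta<0$ and $0<\theta<\frac12$, this chain of phases has a unique invariant law. Its support is the Cantor set $\{\Delta(1\pm\theta\pm\theta^2\pm\cdots)\}$, of dimension $\log2/\log(1/\theta)$.
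\end{thm}

The proof is given in Appendix~\ref{app:long}. The upper bound on $\bs$ is weaker than the condition $\bs\ll\mu^{3/4}$ used in~\cite{BGK12}.

\section{A Single Oscillation}
\label{sec:one}

\subsection{Blow-Up}

Fix $\alpha\in(0,\frac1{10}]$ and put
\[
\beta=\rho^\alpha\;,\qquad \ell=\sqrt{2\log(1/\rho)}\;,\qquad \nu_\eps=D\bs/\rho\;.
\]
We shall often use
\begin{equation}\label{eq:scales}
\sqrt\eps\le C\mu\;,\qquad \mu\ell\le w\le\rho\;,\qquad \bs\le C\rho\;,\qquad \mu\ell/\rho\to\kappa\;.
\end{equation}
The last relation is clear if $\kappa=0$. If $\kappa>0$, it holds because $\log\rho\sim\log\mu$.

Constants may depend on $\alpha$. The symbols $\cO$ and $o$ denote deterministic bounds that are uniform in the starting point, and $\tO$ allows an extra power of $\ell$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $\cO(\rho^k)$ for every $k$.

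In this section and in Appendix~\ref{app:local} we substitute $(\sqrt\eps\,x,\eps y,\sqrt\eps\,z,\sqrt\eps\,t)$ for $(x,y,z,t)$. System~\eqref{eq:sde} becomes a small perturbation of $\dot x=y-x^2$, $\dot y=-x$, which has the first integral
\begin{equation}
H=\e^{-2y}u\;,\qquad u=y-x^2+\tfrac12\;.
\end{equation}
The parabola $H=0$ separates closed orbits, on which $H>0$, from orbits that escape to $x=-\infty$. We use the section
\[
\Sigma=\{y=y_\Sigma,\ x>0\}\;,\qquad y_\Sigma=\tfrac12\log(1/\beta)\;,\qquad x_\Sigma=\sqrt{y_\Sigma+\tfrac12}\asymp\ell\;.
\]
A point of $\Sigma$ is described by its \emph{height} and \emph{phase},
\begin{equation}
h=\frac{H}{\e\sqrt{2\pi}\,\rho}\;,\qquad \zeta=\frac{z+\mu x_\Sigma}{\rho}\;.
\end{equation}
It is \emph{admissible} if $\abs H\le\beta^2$ and $\abs\zeta\le\beta^{-1/8}$.

\subsection{Local Passage and Global Return}

\begin{prop}[Local passage]\label{prop:local}
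There are a number $m_\eps\to0$ and a standard normal variable $\xi$, which is a Wiener integral over $[0,4x_\Sigma]$, with the following property. Start at an admissible point $(h,\zeta)$ and put
\[
h'=h-\zeta+m_\eps+\nu_\eps\xi\;.
\]
Then w.o.p.\ we have $\abs\xi\le\ell^2$ and the following two implications.
\begin{itemize}
\item[(a)] If $h'\ge\beta^{1/2}$, the path makes one SAO and returns to $\Sigma$ after time $4x_\Sigma$, with height $h'+\cO(\beta^{3/4})$ and phase
\begin{equation}\label{eq:increment}
\zeta+\frac\mu\rho\Bigl(\sqrt{\ell^2-2\log h'}+o(1)\Bigr)\;.
\end{equation}
\item[(b)] If $h'\le-\beta^{1/2}$, then $x$ crosses $[-1,1]$ once and reaches $-2\ell$. At that time $0<y\le\ell^2/2$ and
\begin{equation}\label{eq:exit}
y=\frac{\ell^2}4+\log\ell-\frac12\log\abs{h'}+\cO(1)\;,\qquad
z=\rho\zeta+\frac{\mu\ell}2+\cO(\mu)\bigl(1+\abs{\log\abs{h'}}\bigr)\;.
\end{equation}
\end{itemize}
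\end{prop}

\begin{prop}[Global return]\label{prop:global}
Start at an exit point as in Proposition~\ref{prop:local}(b). With probability $1-\cO(\rho^{1/8})$ the path completes an LAO and arrives at $\Sigma$ without further oscillation. Its height is then $\cO(\beta^{3/4})$ and its phase is
\begin{equation}\label{eq:return}
\theta\zeta+\Delta+o(1)(1+\abs\zeta)+\cO(1/\ell)\,\abs{\log\abs{h'}}\;.
\end{equation}
A path started at~\eqref{eq:init} arrives in the same way, with phase $\zeta_1+o(1)$.
\end{prop}

These are proved in Appendices~\ref{app:local} and~\ref{app:global}. We call the motion from one arrival at $\Sigma$ to the next a \emph{passage}. A passage is \emph{good} if it starts at an admissible point, if $\abs{h'}\ge\beta^{1/2}$, and if the conclusions of the two propositions hold. By the strong Markov property, the variable $\xi$ of each passage is standard normal and independent of the past. After the first passage that is not good, we continue the sequence $\xi_1,\xi_2,\dots$ with fresh independent normal variables.

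\begin{proof}[Proof of Theorem~\ref{thm:law}]
Use the same variables $\xi_k$ to drive the recursion
\begin{equation}\label{eq:chain}
h'=h-\zeta+\nu\xi\;,\qquad
(h,\zeta)\longmapsto\begin{cases}(h',\ \zeta+\kappa)&\text{if }h'>0\quad\text{(SAO)}\;,\\ (0,\ \theta\zeta+\Delta)&\text{if }h'\le0\quad\text{(LAO)}\;,\end{cases}
\end{equation}
started at $(0,\zeta_1)$. It produces the word $(k_1,\dots,k_n)$ with the probability on the right of~\eqref{eq:law}. Whether it does so is decided within $\sum_j(k_j+1)$ steps.

Consider the event that $1/K\le\abs{h'}\le K$ in all steps up to this decision. If $\nu>0$, each $h'$ is conditionally Gaussian with variance $\nu^2$, so the probability of this event tends to $1$ as $K\to\infty$. If $\nu=0$, the event holds for large $K$ by hypothesis. Now fix $K$ and work on this event. Outside a set of probability $o(1)$, induction on the two propositions shows that these passages are good, and that their heights and phases differ from those in~\eqref{eq:chain} by $o(1)$. Here we use $\nu_\eps\to\nu$ and $\mu\ell/\rho\to\kappa$. In particular the two sequences of SAOs and LAOs agree.
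\end{proof}

For $\nu>0$ this argument is uniform over starting points on $\Sigma$ with height $\cO(\beta^{3/4})$ and bounded phase.

\section{Final Remarks}
\label{sec:final}

According to~\cite{BGK12}, the oscillations of a canard of fixed index are masked by noise when $\bs$ is of order $\mu^{1/4}$. Their \emph{number} becomes random much earlier, at $\bs\asymp\mu\sqrt{\log(1/\mu)}$. Between these levels a record looks clean, although its patterns follow~\eqref{eq:catalan}. The tail $s^{-3/2}$ of that law is compatible with geometric tails such as those in~\cite{BL}, where $s\to\infty$ at fixed parameters.

Our results have the following limitations. They require $\mu\to0$, and some error terms decay only like $1/\ell$. Assumption (A5) confines one parameter to a narrow window. This window covers the whole transition from relaxation oscillations to arbitrarily long runs, because $p_\zeta(0)\to1$ as $\zeta\to\infty$ and $p_\zeta(s)\to0$ for each $s$ as $\zeta\to-\infty$. It does not cover returns near the weak canard, where the early jumps of~\cite{BGK12} occur. We do not describe long runs when $\bs\gtrsim\sqrt\mu$. Finally, Theorem~\ref{thm:freq} concerns records of polynomial length. Infinite records at fixed parameters would require hypotheses on the dynamics far from the singular cycle.

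\appendix

\section{Proof of Proposition~\ref{prop:local} (Local Passage)}
\label{app:local}

The rescaled system is
\begin{align*}
\dd x&=(u-\tfrac12+R_1)\dd t+\bs F\dd W\;,\\
\dd y&=(-x-z+R_2)\dd t+\bs G_1\dd W\;,\\
\dd z&=(\tfrac\mu2+R_3)\dd t+\sqrt\eps\,\bs G_2\dd W\;.
\end{align*}
We consider it for $t\le\ell^2$, until it leaves the box
\[
\cB=\{\abs x\le2\ell,\ \abs y\le2\ell^2,\ \abs z\le\rho\beta^{-1/5}\}\;.
\]
By Taylor's formula and~\eqref{eq:scales}, in $\cB$ we have
\[
R_i=\mu P_i(x,y)+\tO(\rho\beta)\quad(i=1,2)\;,\qquad R_3=\tO(\mu\beta)\;,
\]
where the $P_i$ are polynomials of degree at most $3$ with bounded coefficients. Also, $F$ and $G_1$ differ from $F(0)$ and $G_1(0)$ by $\tO(\rho)$. It\^o's formula gives
\begin{equation}\label{eq:dH}
\dd H=\e^{-2y}\bigl[(1-2u)(R_2-z)-2xR_1+\tO(\bs^2)\bigr]\dd t
+\bs\,\e^{-2y}\bigl[(1-2u)G_1-2xF\bigr]\dd W\;.
\end{equation}

A continuous local martingale $M$ with $M_0=0$ satisfies the Bernstein inequality
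\[
\P\Bigl\{\sup_{t\le T}\abs{M_t}\ge v\ell^2,\ \langle M\rangle_T\le v^2\Bigr\}\le2\e^{-\ell^4/2}\;.
\]
Hence, from any starting point in $\cB$, the following hold w.o.p.
\begin{itemize}
\item[(E1)] For all $t'\le t$,
\[
x_t-x_{t'}=\int_{t'}^t(u-\tfrac12)+\cO(\beta)\;,\quad
y_t-y_{t'}=-\int_{t'}^tx+\cO(\beta)\;,\quad
z_t=z_0+\frac{\mu t}2+\tO(\mu\beta)\;.
\]
\item[(E2)] From a given stopping time on, $H$ changes by $\cO(\rho\beta^{3/4})$ as long as $y\ge y_\Sigma-1$.
\end{itemize}
For (E2), note that $\e^{-2y}\le\e^2\beta$ in this region, so the coefficients in~\eqref{eq:dH} are $\tO(\rho\beta^{4/5})$. By (E1), a path with admissible starting point does not leave $\cB$ in the $z$-direction. Below, statements about monotonicity and speed hold up to the additive errors in (E1).

\subsection{Along the Parabola}

Let $t_1=4x_\Sigma$. Initially $\abs u\le\beta$, so $x_0=x_\Sigma+\cO(\beta)$. As long as $-1\le y\le y_\Sigma+1$, equation~\eqref{eq:dH} shows that w.o.p.\ $H$ changes by $\tO(\rho\beta^{-1/5})=o(\beta^2)$. Thus $\abs H\le2\beta^2$ and $u=\cO(\beta)$. With $\tau=t-2x_\Sigma$, (E1) and the identity $y=x^2-\frac12+u$ give
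\[
x=-\frac\tau2+\tO(\beta)\;,\qquad y=\frac{\tau^2}4-\frac12+\tO(\beta)\;,\qquad z=\rho\zeta+\frac{\mu\tau}2+\tO(\mu\beta)\;.
\]
So the path stays in $\cB$ and in the strip $-1<y<y_\Sigma+1$ up to time $t_1$. Inserting these expressions in~\eqref{eq:dH}, we get w.o.p.
\begin{multline*}
H_{t_1}-H_0=\int_{-2x_\Sigma}^{2x_\Sigma}\e^{1-\tau^2/2}\bigl[-\rho\zeta+\mu P_3(\tau)\bigr]\dd\tau\\
+\bs\int_0^{t_1}\e^{1-\tau^2/2}\bigl[G_1(0)+\tau F(0)\bigr]\dd W_t+\tO(\rho\beta^{4/5})\;.
\end{multline*}
Here $P_3$ is a polynomial of bounded degree and with bounded coefficients, independent of the starting point. At the endpoints, $\e^{1-\tau^2/2}=\beta$. Up to an error $\tO(\beta^2)$, the stochastic integral therefore has variance
\[
\e^2\int_\R\e^{-\tau^2}\abs{G_1(0)+\tau F(0)}^2\dd\tau=2\pi\e^2D^2\;.
\]
Let $\xi$ be this integral divided by its standard deviation. Let $\e\sqrt{2\pi}\rho\,m_\eps$ be the contribution of $P_3$, so that $m_\eps=\cO(\mu/\rho)\to0$. Then
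\begin{equation}\label{eq:Ht1}
H_{t_1}=\e\sqrt{2\pi}\,\rho\,\bigl(h'+\cO(\beta^{3/4})\bigr)\;.
\end{equation}

\subsection{The Ascent}

Assume $\abs{h'}\ge\beta^{1/2}$ and put $Y=\frac12\log(1/\abs{H_{t_1}})$. Then
\begin{equation}\label{eq:Y}
2y_\Sigma-1\le Y\le\ell^2/3\;,\qquad 4Y=\ell^2-2\log\abs{h'}+\cO(1)\;.
\end{equation}
By (E2) and~\eqref{eq:Ht1}, after $t_1$ and as long as $y\ge y_\Sigma-1$,
\begin{equation}\label{eq:u}
u=\operatorname{sign}(h')\,\e^{2(y-Y)}(1+o(1))\;.
\end{equation}
Since $\abs u\le7\ell^2$ in $\cB$, this implies
\begin{equation}\label{eq:ceiling}
y\le Y+\log\ell+C\;.
\end{equation}
The rest of the proof is pathwise.

As long as $x\le-x_\Sigma/2$ and $y\le Y$, the coordinate $y$ increases with speed at least $x_\Sigma/2$. By~\eqref{eq:u} we then have $\int_{t_1}^t\abs u=\cO(1/\ell)$, and so $x_t=x_\Sigma-t/2+\cO(1/\ell)$. The condition on $x$ therefore persists, and $y$ reaches $Y$ at some time $t_2$. At that time $x^2=Y+\cO(1)$, whence
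\begin{equation}\label{eq:t2}
x_{t_2}=-\sqrt Y+\cO(1/\ell)\;,\qquad t_2=2x_\Sigma+2\sqrt Y+\cO(1/\ell)\;.
\end{equation}

\subsection{Jump or Return}

Suppose $h'<0$. Then $u<0$, so $x$ keeps decreasing and $y$ increases with speed of order $\ell$. By~\eqref{eq:ceiling} the path leaves $\cB$ at a time $t_2+o(1)$, necessarily through $x=-2\ell$. There $\abs u\asymp\ell^2$, so $y=Y+\log\ell+\cO(1)$. By (E1) and~\eqref{eq:t2}, $z=\rho\zeta+\mu\sqrt Y+o(\mu)$. Together with~\eqref{eq:Y} this proves (b).

Suppose $h'>0$. Then $x^2\le y+\frac12$, so the path stays in $\cB$. While $y\ge Y-\frac14$, we have $u>\frac12$ by~\eqref{eq:u}, and $x$ increases. There are three stages.
\begin{itemize}
\item Until $x$ reaches $-\sqrt Y/2$, the coordinate $y$ increases with speed of order $\ell$. By~\eqref{eq:ceiling} this takes time $o(1)$.
\item From then until $x$ reaches $\sqrt Y/2$, we have $u=y-x^2+\frac12\ge Y/2$. This stage takes time $\cO(1/\ell)$, and $y>Y$ throughout by~\eqref{eq:u}.
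\item After that, $y$ decreases with speed of order $\ell$. By~\eqref{eq:ceiling} it reaches $Y-\frac14$ at a time $t_3=t_2+o(1)$, and $x_{t_3}=\sqrt Y+\cO(1/\ell)$.
\end{itemize}
For $y_\Sigma\le y\le Y$ we have $x^2=y+\cO(1)$. So after $t_3$ we have $x\ge x_\Sigma/2$, and $y$ keeps decreasing. As in the ascent, $x_t=\sqrt Y-(t-t_3)/2+\cO(1/\ell)$. The path thus reaches $\Sigma$ at time
\[
t_3+2(\sqrt Y-x_\Sigma)+o(1)=4\sqrt Y+o(1)\;.
\]
By then $z$ has grown by $\mu(2\sqrt Y+o(1))$, which gives~\eqref{eq:increment}. The height is given by (E2) and~\eqref{eq:Ht1}. The coordinate $x$ has crossed $[-1,1]$ exactly once in each direction. This proves (a).\qed

\section{Proof of Proposition~\ref{prop:global} (Global Return)}
\label{app:global}

We return to the original variables and write $f=y-\varphi(x)$. The slow coordinates must be followed with error $o(\sqrt\eps\rho)$. By~\eqref{eq:scales}, errors of order $\eps$ or $\mu\sqrt\eps$ are acceptable. Small positive constants are denoted by $c_0$.

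\subsection{Leaving the Folded Node}

The path starts at $x_e=-2\ell\sqrt\eps$, with $0<y_e\le x_e^2/8$ and $z_e=o(\sqrt\eps)$. During a time $\sqrt\eps$, the martingale parts of $x,y,z$ are w.o.p.\ bounded by $\sqrt\eps,\eps,\eps$ respectively. Subtract them, and call the resulting differentiable functions $\tilde x,\tilde y,\tilde z$.

As long as $\abs{\tilde y}\le\varphi(\tilde x)/2$ and $\abs{\tilde z}\le\sqrt\eps$, and until $x=x_-$, we have $\eps\,\mathrm d\tilde x/\mathrm dt=f\asymp-\tilde x^2$. This phase therefore lasts a time $\cO(\sqrt\eps/\ell)$, and $\tilde x$ can serve as independent variable. By (A1) and (A2),
\[
\frac{\dd\tilde y}{\dd\tilde x}=\frac\eps{\tilde x}\Bigl[1+\cO\Bigl(\mu+\abs{\tilde x}+\frac{\sqrt\eps}{\abs{\tilde x}}+\frac{\abs{\tilde y}}{\tilde x^2}\Bigr)\Bigr]\;,\qquad
\frac{\dd\tilde z}{\dd\tilde x}=\cO\Bigl(\eps+\frac{\eps\mu}{\tilde x^2}\Bigr)\;.
\]
These equations first give $\abs{\tilde y-y_e}\le C\eps\log(\tilde x/x_e)$ and $\tilde z=z_e+\cO(\mu\sqrt\eps)$, so the two conditions persist. Inserting this bound on $\tilde y$ and integrating again, we find that the path reaches $x=x_-$ at a point with
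\[
y_0=y_e+\eps\log\frac1{\ell\sqrt\eps}+\cO(\mu\sqrt\eps)\;,\qquad z_0=z_e+\cO(\mu\sqrt\eps)\;.
\]
Compare this with~\eqref{eq:P}, using~\eqref{eq:exit}. Since $\eps\log(\rho/\mu)=o(\sqrt\eps\rho)$ and $w-\mu\ell=o(\rho)$, we obtain
\begin{equation}\label{eq:nearP}
\abs{y_0-y_P}+\abs{z_0-z_P-\sqrt\eps\rho\,\zeta}\le\sqrt\eps\rho\,\bigl[o(1)+\cO(1/\ell)\abs{\log\abs{h'}}\bigr]\;.
\end{equation}
As $\abs{\log\abs{h'}}\le\ell^2$, both $y_0$ and $z_0$ are $o(\sqrt\eps)$.

\subsection{The Regular Fold}

The regular fold displaces orbits by an amount of order $\eps^{2/3}$~\cite{SW04}, which may exceed the accuracy we need. We therefore compare the sample path with the deterministic orbit of $P$. Put
\[
\chi=\eps+\sigma\eps^{-1/8}=o(\sqrt\eps\rho)\;.
\]

\begin{lem}\label{lem:fold}
The deterministic orbit of $P$ reaches $\{x=0\}$, with $y_Q=y_-+\cO(\sqrt\eps)$ and $z_Q\to z_-(y_-)$. A sample path started at $(x_-,y_0,z_0)$, with $y_0,z_0=o(\sqrt\eps)$, w.o.p.\ reaches $\{x=0\}$ at a point with
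\[
y=y_Q+\cO(\chi)\;,\qquad z=z_Q+(\theta_-+o(1))(z_0-z_P)+\cO(\chi+\abs{y_0-y_P})\;.
\]
\end{lem}

\begin{proof}
We work on a bounded time interval and in a large ball. Subtract from $y$ and $z$ their martingale parts, and subtract from $x$ the process
\[
\frac\sigma{\sqrt\eps}\int_0^t\e^{-(t-t')/\eps}F\dd W_{t'}\;.
\]
All three subtracted terms are $\cO(\chi)$ outside an event of probability $\cO(\eps^{-1}\exp(-c_0\eps^{-1/4}))$. For the last term, apply the Bernstein inequality on intervals of length $\eps$ and integrate by parts. Since $\eps\le C\rho^2$, these bounds hold w.o.p. The modified path, again written $(x,y,z)$, is $C^1$ and satisfies
\begin{equation}\label{eq:pseudo}
\eps\dot x=y-\varphi(x)+\cO(\chi)\;,\qquad (\dot y,\dot z)=g(x,y,z)+\cO(\chi)\;.
\end{equation}
It suffices to treat solutions of~\eqref{eq:pseudo}. We mark the deterministic orbit of $P$ with a star.

\emph{Step 1: landing.} While $y$ is small, the difference quotient of $\varphi$ between $x$ and $X_-(y)$ is bounded below by a positive constant. Hence
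\begin{equation}\label{eq:landing}
\abs{x-X_-(y)}\le C\e^{-c_0t/\eps}+C\chi\;.
\end{equation}
For $t=\cO(\sqrt\eps)$ it follows that $(y,z)=(y_0,z_0)+t\,g(X_-(0),0,0)+\cO(\chi)$. The same estimates hold for the starred orbit, with $\eps$ in place of $\chi$. So at the level $y=\sqrt\eps$ we have $x=X_-(y)+\cO(\chi)$ and
\[
z-z^*=z_0-z_P+\cO(\chi+\abs{y_0-y_P})=o(\sqrt\eps)\;.
\]
Near $\Gamma_-$ we have $g_1\ge c_0$, and we now use $y$ as independent variable.

\emph{Step 2: the deterministic orbit.} Let $y_b$ be the level at which $x^*$ first reaches $x_b=x_-+\eps^{1/4}$. The function $f^*=y-\varphi(x^*)$ is $\cO(\eps)$ at $y=\sqrt\eps/4$ and satisfies
\[
\frac{\dd f^*}{\dd y}=1-\frac{\varphi'(x^*)}{\eps g_1^*}f^*\;.
\]
Thus $f^*>0$ for $y\ge\sqrt\eps/2$. Consequently $x^*$ is increasing there, and $y_b>y_-$.

While $x^*\le x_--\eps^{1/4}$ we have $\varphi'(x^*)\ge c_0\eps^{1/4}$, so $f^*=\cO(\eps^{3/4})$. In the strip $\abs{x-x_-}\le\eps^{1/4}$ we have $f^*=y-y_-+\cO(\sqrt\eps)$. Once $y\ge y_-+\sqrt\eps$, we have $\mathrm dx^*/\mathrm dy\ge c_0\eps^{-1/2}$, and the rest of the strip is crossed while $y$ grows by $\cO(\eps^{3/4})$. Hence
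\begin{equation}\label{eq:fstar}
0<f^*\le C\sqrt\eps\quad\text{on }[\sqrt\eps/2,\,y_b]\;,\qquad y_-<y_b\le y_-+C\sqrt\eps\;.
\end{equation}
With Gronwall's inequality for $z^*$, these bounds also show that the orbit stays $o(1)$-close to $\Gamma_-$ up to $y_b$.

\emph{Step 3: comparison.} We claim that for a large constant $K$ and $\sqrt\eps\le y\le y_b-K\chi$,
\begin{equation}\label{eq:barrier}
x^*(y-K\chi)<x(y)<x^*(y+K\chi)\;,\qquad \abs{z(y)-z^*(y)}<\sqrt\eps\;.
\end{equation}
This holds initially, by Step~1 and because $X_-'(0)>0$. Suppose that $x(y)=x^*(y+K\chi)$ at the first point of failure. Evaluating $f^*$ and $g_1^*$ at $y+K\chi$ and using~\eqref{eq:fstar}, we get
\[
\eps\frac{\dd x}{\dd y}=\frac{f^*-K\chi+\cO(\chi)}{g_1^*+\cO(\sqrt\eps)}\le\frac{f^*}{g_1^*}-c_0K\chi+C\chi\;.
\]
For large $K$ the slope of $x$ is smaller than that of the barrier, which is a contradiction. The lower barrier is treated in the same way.

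As long as~\eqref{eq:barrier} holds,
\[
\int\abs{x-x^*}\dd y\le\int\bigl[x^*(y+K\chi)-x^*(y-K\chi)\bigr]\dd y=\cO(\chi)\;,
\]
because the last integral telescopes. Moreover
\[
\frac{\dd}{\dd y}(z-z^*)=\bigl(\partial_z\psi(x^*,y,z^*)+o(1)\bigr)(z-z^*)+\cO(\abs{x-x^*}+\chi)\;.
\]
Thus $z-z^*=o(\sqrt\eps)$, which proves~\eqref{eq:barrier}. It also follows that the initial value of $z-z^*$ is multiplied by $\theta_-+o(1)$, up to an error $\cO(\chi)$. The lower barrier remains valid until $x$ reaches $x_b$. This therefore happens at a level $y_b+\cO(\chi)$, and $z$ changes by only $\cO(\chi)$ in the meantime.

\emph{Step 4: the jump.} For $x_b\le x\le\cO(\chi)$ and $y\ge y_--o(\sqrt\eps)$ we have $f\ge c_0(x-x_-)^2$. Take $x$ as independent variable. Then $(y,z)$ changes by $\cO(\eps^{3/4})$, so the condition on $y$ persists. Since $\abs{z-z^*}\le\sqrt\eps\le(x-x_-)^2$,
\[
\Bigl|\frac{\dd}{\dd x}(y-y^*,z-z^*)\Bigr|\le C\eps\,\frac{\abs{y-y^*}+\chi}{(x-x_-)^4}+C\eps\;.
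\]
The integral of $\eps(x-x_-)^{-4}$ is $\cO(\eps^{1/4})$, so both differences change by $\cO(\chi)$.
\end{proof}

\subsection{Approach to the Folded Node}

Write $r=\sqrt y$. The strong stable manifold depends continuously, in $C^2$, on the vector field, and it is tangent to $z=-\mu x$. So $c(y)=-\mu r+\cO(r^2)$ uniformly. Along the canard, (A2) and (A3) then give $g_1=-r+\cO(r^2)$, $g_1\asymp-r$ and $g_2=\frac\mu2+\cO(\mu r+r^2)$. Put $\lambda(y)=\partial_z\psi(X_+(y),y,c(y))$. From $c'=\psi=g_2/g_1$ we obtain
\begin{equation}\label{eq:canard}
\begin{gathered}
c=-\mu r+\cO(\mu r^2+r^3)\;,\qquad c'=\cO(\mu/r+r)\;,\qquad c''=\cO(r^{-3})\;,\\
\lambda=\frac\mu{2y}+\cO(1/r)\;,\qquad \lambda'=\cO(r^{-4})\;.
\end{gathered}
\end{equation}
Define
\[
\Lambda(y)=\Bigl(\frac y\eps\Bigr)^{\mu/2}\exp\int_0^y\Bigl(\lambda(y')-\frac\mu{2y'}\Bigr)\dd y'\;,\qquad
J=\frac{z-c(y)}{\Lambda(y)}\;.
\]
Then $\Lambda'=\lambda\Lambda$ and $\Lambda\asymp(r/\sqrt\eps)^\mu$. By dominated convergence,
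\begin{equation}\label{eq:Lambda}
1/\Lambda(y)=\theta_+\eps^{\mu/2}(1+o(1))\quad\text{if }y\to y_-\;,\qquad \Lambda(\eps y_\Sigma)\to1\;.
\end{equation}
We show that $J$ is almost conserved.

\begin{lem}\label{lem:entry}
Start at a point with $x=0$, $y=y_-+\cO(\sqrt\eps)$ and $J=J_0=\cO(\sqrt\eps\rho\beta^{-1/8})$. With probability $1-\cO(\rho^{1/8})$ the path reaches $\Sigma$ before $x=-\sqrt\eps$. Its height is then $\cO(\beta^{3/4})$ and its phase is $(1+o(1))J_0/(\sqrt\eps\rho)+o(1)$.
\end{lem}

\begin{proof}
Estimates~\eqref{eq:pseudo} and~\eqref{eq:landing} apply equally to the landing on the sheet $X_+$. During the landing, the derivative of $z-c(y)$ is $\cO(\abs{x-X_+(y)}+\abs{z-c(y)}+\chi)$. So after a time $C\eps\abs{\log\eps}$ we have, w.o.p.,
\[
f=\cO(\chi)\;,\qquad J=(1+o(1))J_0+\cO(\chi)\;.
\]
Restart time here. Fix a small $c_1>0$, and let $T$ be the first time at which
\[
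y=\eps y_\Sigma\;,\qquad y=y_-+c_1\;,\qquad \abs f=c_1y\qquad\text{or}\qquad\abs J=\sqrt{\eps\rho}\;.
\]
Before $T$ we have $r\gg\sqrt\eps$, $x=X_+(y)+\cO(\abs f/r)$ and $z-c(y)=o(r)$. Therefore $x\asymp\varphi'(x)\asymp-g_1\asymp r$. All time integrals below are over $[0,T]$.

\emph{Step 1: occupation times.} Let $k\ge0$, $k\ne1$. Since $\sigma^2/r^3\le\bs^2$, It\^o's formula shows that $r^{1-k}/(k-1)$ has drift $\asymp r^{-k}$ and diffusion coefficient $\cO(\sigma r^{-1-k})$. Hence
\begin{equation}\label{eq:occ}
\E\int r^{-k}\dd t\le C\bigl(1+\eps^{(1-k)/2}\bigr)\;.
\end{equation}
By~\eqref{eq:occ} with $2k+2$ in place of $k$, the martingale part has variance $\cO(\bs^2\eps^{1-k})$. So~\eqref{eq:occ} also holds without the expectation, with probability $1-\cO(\rho^2)$. The drift of $y$ is negative and $\E T\le C$, so $y$ reaches $y_-+c_1$ only with probability $\cO(\sigma^2)$.

\emph{Step 2: the fast variable.} We have
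\[
\dd f=\Bigl[-\frac{\varphi'(x)}\eps f+\cO(r)\Bigr]\dd t+\cO\Bigl(\frac{\sigma r}{\sqrt\eps}\Bigr)\dd W\;.
\]
Put $\hat f=(\abs f-K\eps)^+$ with $K$ large. The function $\hat f^2$ is $C^1$ in $f$ with Lipschitz derivative, so It\^o's formula applies. For fixed $p>0$ the drift of $\hat f^2y^{-p}$ is at most
\[
\frac{1}{\eps y^p}\bigl(-c_0r\hat f^2+C\sigma^2r^2\bigr)\;.
\]
Here the terms involving derivatives of $y^{-p}$ have been absorbed using $y\gg\eps$ and $\hat f\le y$.

With $p=2$ and~\eqref{eq:occ} we get $\E[\hat f_T^2/y_T^2]\le C(\chi^2+\bs^2)$. So $\abs{f_T}=c_1y_T$ has probability $\cO(\rho^2)$. With $p=7/4$ we get
\[
\E\int\hat f^2r^{-5/2}\dd t\le C(\eps\chi^2+\sigma^2\eps^{-1/4})\le C\eps^{5/4}\rho^2\;.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:occ} now yield
\begin{equation}\label{eq:fhat}
\E\int\Bigl(1+\frac\mu{r^2}\Bigr)\hat f\dd t\le C\eps^{5/8}\rho\,(1+\mu\eps^{-1/8})\le C\sqrt\eps\,\rho^{5/4}\;.
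\end{equation}

\emph{Step 3: the slow variables.} Let $v=z-c(y)=\Lambda J$, and let $g_1^c$ be the value of $g_1$ on the canard at level $y$. By (A2), $\partial_xg_2=\cO(r)$. Expanding around the canard and using~\eqref{eq:canard}, we find
\begin{align*}
g_2-c'g_1&=g_1^c\lambda v+\cO\bigl((1+\mu/r^2)\abs f+(1+\mu/r)v^2\bigr)\;,\\
g_1&=g_1^c+\cO(\abs f/r+\abs v)\;.
\end{align*}
Up to second-order terms, the drift of $J$ is $(g_2-c'g_1)/\Lambda-J\lambda g_1$. The two terms containing $g_1^c$ cancel. Since $\abs J\le\sqrt\eps\le C\min(r,\mu)$, we also have $J\lambda=\cO(\mu/r)$. Therefore
\[
\dd J=\cO\Bigl(\Bigl(1+\frac\mu{r^2}\Bigr)(\eps+\hat f)+\Bigl(\frac1r+\frac\mu{r^2}\Bigr)\Lambda J^2+\frac{\sigma^2}{r^3}\Bigr)\dd t+\cO\Bigl(\sigma+\frac{\sigma\mu}r\Bigr)\dd W\;.
\]
With probability $1-\cO(\rho^{1/8})$ the contributions are bounded as follows.
\begin{itemize}
\item By Step~1, the term with $\eps$ contributes $\cO(\eps+\mu\sqrt\eps)$, and the term with $\sigma^2$ contributes $\cO(\sqrt\eps\,\bs^2)$.
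\item Since $\Lambda\le C(r/\sqrt\eps)^{1/2}$, the term with $J^2$ contributes $\cO(\eps^{3/4}\rho+\sqrt\eps\rho\mu)$.
\item By~\eqref{eq:fhat} and Markov's inequality, the term with $\hat f$ contributes $\cO(\sqrt\eps\rho^{9/8})$.
\item The martingale has variance $\cO(\sigma^2+\sigma^2\mu^2/\sqrt\eps)=\cO(\eps\rho^3)$. By Doob's inequality it contributes $\cO(\sqrt\eps\rho^{9/8})$.
\end{itemize}
So $J$ varies by $o(\sqrt\eps\rho)$ on $[0,T]$, and $y_T=\eps y_\Sigma$. By~\eqref{eq:canard}, $c(\eps y_\Sigma)=-\sqrt\eps\mu(x_\Sigma+o(1))$. With~\eqref{eq:Lambda} this gives the stated phase.

\emph{Step 4: the height.} When $y$ first equals $\eps\ell^2$, we have $\abs H\le\ell^2\e^{-2\ell^2}=\ell^2\rho^4$. By the bounds on $f$ and $J$ and by (E1), the rescaled path then stays in $\cB$ and reaches $\Sigma$ in a time $\cO(\ell)$. By (E2), its height is w.o.p.\ $\cO(\beta^{3/4})$.
\end{proof}

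\begin{proof}[Proof of Proposition~\ref{prop:global}]
By~\eqref{eq:nearP} and Lemma~\ref{lem:fold}, the path reaches $\{x=0\}$ with $y=y_-+\cO(\sqrt\eps)$ and
\[
z-c(y)=\delta+\sqrt\eps\rho\,\bigl[\theta_-\zeta+o(1)(1+\abs\zeta)+\cO(1/\ell)\abs{\log\abs{h'}}\bigr]\;.
\]
By~\eqref{eq:Lambda} and~\eqref{eq:limits}, $J/(\sqrt\eps\rho)$ then has the form~\eqref{eq:return}, which is $\cO(\beta^{-1/8})$. At the point~\eqref{eq:init} it equals $\zeta_1+o(1)$. In both cases Lemma~\ref{lem:entry} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:freq} (Pattern Frequencies)}
\label{app:freq}

\subsection{Stability of the Phases}

Choose $\alpha$ with $\abs\theta(1+5\alpha)<1$, and put $A=\beta^{-1/16}$. Consider a run of the SDE that starts on $\Sigma$ with height $\cO(\beta^{3/4})$ and phase $Z$. Call it good if $\abs Z\le A$ and all its passages are good and have $h'\le1/\beta$. By~\eqref{eq:increment}, each such passage that is an SAO raises the phase by an amount between $(1-\alpha)\kappa$ and $(1+\alpha)\kappa$.

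Number the variables $\xi_k$ from the start of the run, and put $\Xi=\sup_k\abs{S_k}/k$. This variable is integrable and independent of the past. If the first $k$ passages are SAOs of the above kind, then the $k$-th value of $h'$ satisfies
\[
0<h'_k\le k(1+\Xi-Z)-(1-\alpha)\kappa\frac{k(k-1)}2\;.
\]
Hence
\begin{equation}\label{eq:runlength}
k\le1+\frac{2(1+\Xi-Z)^+}{(1-\alpha)\kappa}\;.
\end{equation}
The phase $\zeta$ of the last passage of a good run of length $s$ lies in $[Z,Z+(1+\alpha)\kappa s]$. Therefore
\[
\abs\zeta\le(1+5\alpha)\abs Z+C(1+\Xi)\;.
\]

In that last passage $h'<0$, so $\abs{h'}\le1+\abs\zeta+\abs\xi$. In every passage, the conditional expectation of $\abs\xi+(\log\abs{h'})^-$ is bounded, because $\nu_\eps\to\nu>0$. Summing over passages and using~\eqref{eq:runlength}, we see that the last value of $\abs{\log\abs{h'}}$ has expectation at most $C(1+\abs Z)$ on the event that the run is good. By~\eqref{eq:return}, the initial phase $Z'$ of the next run satisfies
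\begin{equation}\label{eq:drift}
\E\bigl[\abs{Z'};\text{ the run is good}\bigr]\le\theta'\abs Z+C\qquad\text{for some }\theta'<1\;.
\end{equation}

Suppose $\abs Z\le A$ and $\Xi\le A$. As long as the passages are good, the bounds above show by induction that there are $\cO(A)$ of them, with phases $\cO(A)$ and heights $\cO(A^2)$. So admissibility and the condition $h'\le1/\beta$ hold automatically. A passage from an admissible point fails to be good with probability $\cO(\beta^{1/2})$. Thus a run with $\abs Z\le A$ fails to be good with probability $\cO(1/A+A\beta^{1/2})=\cO(1/A)$.

Let $Z_j$ be the initial phase of the $j$-th run. Iterating~\eqref{eq:drift} gives
\begin{equation}\label{eq:tight}
\sup_j\E\bigl[\abs{Z_j};\text{ the first $j-1$ runs are good}\bigr]\le C\;.
\end{equation}
By Markov's inequality, the first $2n$ runs are therefore all good with probability $1-\cO(n/A)$. Since $\rho\asymp w\le\sqrt\mu$, this tends to $1$ for $n\le\mu^{-\gamma}$ with $\gamma=\alpha/64$.

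\subsection{The Limit Chain}

We use absolute continuity, as in Elton's ergodic theorem for iterated maps~\cite{Elton}. The estimates~\eqref{eq:runlength} and~\eqref{eq:drift} hold for the limit chain without any restriction to good runs. So under $\mathbf P_\zeta$ the expectations of $\abs{\zeta_n}$ and $s_n$ are at most $C(1+\abs\zeta)$.

Changing $\zeta$ to $\tilde\zeta$ in~\eqref{eq:walk} amounts to shifting every $\xi_k$ by $(\zeta-\tilde\zeta)/\nu$. Since $N+1$ is a stopping time, Wald's identity bounds the relative entropy:
\[
\operatorname{Ent}(p_\zeta\,|\,p_{\tilde\zeta})\le\frac{(\zeta-\tilde\zeta)^2}{2\nu^2}\,\E[N(\zeta)+1]\;.
\]
Along a common word, the two sequences of phases differ by $\theta^{n-1}(\zeta-\tilde\zeta)$. The chain rule for entropy gives
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\mathbf P_\zeta\,|\,\mathbf P_{\tilde\zeta})\le C(1+\abs\zeta)(\zeta-\tilde\zeta)^2\;.
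\end{equation}
So all the laws $\mathbf P_\zeta$ are equivalent. By Pinsker's inequality they depend continuously on $\zeta$ in total variation.

The chain of phases is Feller and has bounded first moments, so it has an ergodic invariant law $\pi$. By Birkhoff's theorem, for $\pi$-almost every $\zeta$ the following holds $\mathbf P_\zeta$-almost surely: each word $\mathbf k$ has frequency $\mathbf P_\pi(\mathbf k)$, and the empirical law of the phases tends to $\pi$. Since $\abs\theta<1$, this is a property of the sequence $(s_n)$ that does not depend on the initial phase. By equivalence it holds almost surely for every $\zeta$. In particular $\pi$ is unique. Also $\mathbf P_\pi(\mathbf k)>0$, because every $p_\zeta(s)$ is positive.

If $\theta=0$, then $\pi$ is the point mass at $\Delta$. Let $\theta\ne0$. In the two-sided stationary process,
\[
\zeta_n=\frac\Delta{1-\theta}+\kappa\sum_{j\ge1}\theta^js_{n-j}\;,
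\]
and the conditional probability of $s_n=0$ given the past is $\Phi(\zeta_n/\nu)$. If $(s_n)$ were Markov of order $k$, then $\zeta_{k+1}$ would be a function of $s_1,\dots,s_k$. By~\eqref{eq:rec}, so would $\zeta_1$. Every word has positive probability from every phase, so $\zeta_1$ would be almost surely constant. But then $\zeta_2=\theta(\zeta_1+\kappa s_1)+\Delta$ would not be constant, contradicting stationarity.

\subsection{Conclusion}

Let $e_B(\zeta)$ be the expected distance, under $\mathbf P_\zeta$, between $\mathbf P_\pi(\mathbf k)$ and the frequency of $\mathbf k$ among the first $B$ positions. We have shown that $e_B(\zeta)\to0$ as $B\to\infty$. By~\eqref{eq:ent} the convergence is locally uniform.

Divide the first $n$ runs of the SDE into blocks of length $B$. By~\eqref{eq:tight}, each block starts with a phase in $[-K,K]$ with probability at least $1-C/K-o(1)$. Apply the uniform version of Theorem~\ref{thm:law} to each block. The expected distance between the overall frequency and $\mathbf P_\pi(\mathbf k)$ is then at most
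\[
\sup_{\abs\zeta\le K}e_B(\zeta)+C/K+B/n+o(1)\;.
\]
Take the limit along the sequence of systems, then let $B\to\infty$, and finally $K\to\infty$.\qed

\section{Proof of Theorem~\ref{thm:long} (Long Runs)}
\label{app:long}

The hypotheses give $\rho\le\rho^2/\mu\le C\rho^{2\eta/(1+\eta)}$. Hence $\log(\mu/\rho^2)\asymp\ell^2$ and $n_*\asymp\rho/(\mu\ell)\to\infty$. Choose $\alpha<\eta/(1+\eta)$, so that $\rho n_*=o(\beta^2)$. Points of height $\cO(n_*)$ and bounded phase are then admissible. By~\eqref{eq:increment} and~\eqref{eq:Y}, a good SAO raises the phase by an amount $\asymp1/n_*$. When $h'\asymp n_*$, the amount is $(1+o(1))/n_*$.

By the strong Markov property it suffices to treat one run, started with height $\cO(\beta^{3/4})$ and phase $\zeta+o(1)$. Runs of bounded length are covered by the proof of Theorem~\ref{thm:law}. The probability that the first $K$ passages are good SAOs tends to $\P\{N(\zeta)\ge K\}$, which decreases to $q(\zeta)$ as $K\to\infty$. We may therefore assume $\zeta<0$ and work on this event. We may also discard events whose limiting probability is small for large $K$. By the law of large numbers, we can thus assume that $\abs{S_k}\le k\abs\zeta/4$ for all $k\ge K$, and that $\max_{k\le Cn_*}\abs{S_k}=o(n_*)$.

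Let $\zeta^{(j)}$ be the phase of the $j$-th passage. If the first $k-1$ passages are good SAOs, then
\begin{equation}\label{eq:sum}
h'_k=\nu_\eps S_k-\sum_{j\le k}\bigl(\zeta^{(j)}+o(1)\bigr)\;.
\end{equation}
The increments of the phase are $\asymp1/n_*$. So~\eqref{eq:sum} gives $h'_k\ge k\abs\zeta/4$ for $K\le k\le c_0n_*$. It also shows that there are at most $Cn_*$ such passages, all starting from admissible points. Since $n_*\le1/\rho$, the exceptional events of Proposition~\ref{prop:local} have total probability $o(1)$.

Next we exclude values of $h'$ close to $0$. If $X$ is normal with variance $\nu_\eps^2$ and arbitrary mean, then
\[
\P\{\abs X\le\ell^{-4}\}\le C\ell^{-2}\,\P\{X<-\ell^{-4}\}+\e^{-\ell^4/3}\;.
\]
Indeed, if the mean exceeds $\ell^2$ in modulus, the last term suffices. Otherwise the density varies by a bounded factor on $[-\ell^{-4}-\ell^{-2},\ell^{-4}]$. Apply this conditionally to each passage and sum. At most one passage of the run has $h'<-\ell^{-4}$, so the probability that some passage has $\abs{h'}\le\ell^{-4}$ is $\cO(\ell^{-2})$. Outside a further event of probability $o(1)$, all passages are thus good, and the last one has $\ell^{-4}\le\abs{h'}\le2\ell^2$. The logarithmic term in~\eqref{eq:return} is then $o(1)$.

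It remains to find the length $s$ of the run and its last phase. Consider any sequence of realizations in the events retained so far. Interpolate $\zeta^{(k)}$ and $h'_k/n_*$ linearly as functions of $t=k/n_*$. By the Arzel\`a--Ascoli theorem and~\eqref{eq:sum}, along a subsequence $s/n_*\to t_*>0$ and these functions converge uniformly to limits $\bar\zeta$ and $\bar h$. The function $\bar\zeta$ is Lipschitz and strictly increasing, and
\[
\bar\zeta(0)=\zeta\;,\qquad \bar h(t)=-\int_0^t\bar\zeta\;,\qquad \bar h(t_*)=0\;.
\]
So $\bar h$ is strictly concave, and hence positive on $(0,t_*)$. On compact parts of this interval $h'_k\asymp n_*$, so $\bar\zeta$ has slope $1$. It follows that $t_*=2\abs\zeta$ and $\bar\zeta(t_*)=-\zeta$. These limits do not depend on the subsequence. By~\eqref{eq:return}, the next run has phase $\Delta-\theta\zeta+o(1)$. This proves the convergence.

Finally let $\Delta<0$ and $0<\theta<\frac12$. The set $\mathcal K=\{\Delta(1\pm\theta\pm\theta^2\pm\cdots)\}$ is the attractor of the two maps $\zeta\mapsto\Delta\pm\theta\zeta$, so it carries every invariant law. Its two images are disjoint, which gives the dimension. It is a compact subset of $(-\infty,0)$, so by~\eqref{eq:SA} the function $q$ is Lipschitz on $\mathcal K$ and bounded away from $0$ and $1$. Hence invariant laws exist, and each has support $\mathcal K$. For two initial phases in $\mathcal K$, the laws of the sequence $(1_{\{N_n=\infty\}})$ have relative entropy at most $C\sum_n\theta^{2n}$. Uniqueness follows as in Appendix~\ref{app:freq}.\qed

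\end{document}
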